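\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Symplectic Kodaira dimension and Gromov norm]{Symplectic Kodaira dimension and Gromov norm above dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Ruan proposed to define the Kodaira dimension of a minimal symplectic manifold by the signs of the numbers $K^i\cdot[\omega]^{n-i}$, and asked whether this is well defined in dimension six. We show that it is not. In every dimension $2n\ge 6$, the numbers with $0<i<n$ take all real values simultaneously within one deformation class of symplectic forms on one aspherical manifold. In particular, there is an aspherical symplectic $6$-manifold with $K\cdot[\omega]^2=K^2\cdot[\omega]=0$ and $K^3>0$. For $2n\ge 10$ we also prescribe $K^n$, and obtain aspherical symplectic manifolds with Li--Ruan Kodaira dimension zero and nonzero Gromov norm.
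\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Kodaira dimension of a minimal symplectic $4$-manifold $(X,\omega)$ is read off from the signs of $K\cdot[\omega]$ and $K^2$, where $K=-c_1(X,\omega)$ is the canonical class. The definition works because Seiberg--Witten theory forbids many combinations of signs \cite{Ta,Liu,L}. If $X$ is not rational or ruled, then both numbers are non-negative, and $K\cdot[\omega]=0$ forces $K$ to be torsion.

Li and Ruan \cite{LR} proposed an extension to dimension six, by a formula which makes sense in any dimension $2n$. For a minimal symplectic manifold it reads
\begin{equation}\label{LR}
\kappa^s(X,\omega)=\begin{cases}
-\infty & \hbox{if $K^i\cdot[\omega]^{n-i}<0$ for some $i$},\\
k & \hbox{if $K^i\cdot[\omega]^{n-i}$ is positive for $i\le k$ and zero for $i>k$}.
\end{cases}
\end{equation}
Here minimality means the absence of certain uniruled divisors. An aspherical manifold contains no symplectic sphere, so it is minimal for every symplectic form. For a K\"ahler form on a manifold with nef canonical class, \eqref{LR} gives the numerical Kodaira dimension.

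Whether \eqref{LR} covers all minimal manifolds was left open in \cite{LR}. Zhang \cite[Section 4.2]{Z} proved that it covers product forms on $M^4\times\Sigma_g$, and recorded the test case: can a minimal symplectic $6$-manifold satisfy
\begin{equation}\label{bad}
K\cdot[\omega]^2=0,\qquad K^2\cdot[\omega]=0,\qquad K^3>0\,?
\end{equation}
Our main result gives such a manifold. It shows, more generally, that the mixed numbers obey no constraint at all.

\begin{theorem}\label{main}
For every $n\ge 3$ there are a closed aspherical $2n$-manifold $X$ with nonzero Gromov norm and a deformation class of symplectic forms on $X$ with the following property. For any real numbers $a_1,\dots,a_{n-1}$, and any $a_0$ sufficiently large in terms of them, the class contains a form $\omega$ with
$$K^i\cdot[\omega]^{n-i}=a_i,\qquad 0\le i\le n-1.$$
One can arrange that $K^n>0$. If $n\ge 5$, one can instead arrange that $K^n$ is any given integer multiple of $2^n n!$, including zero.
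\end{theorem}

\begin{cor}\label{corbad}
There is a closed aspherical symplectic $6$-manifold satisfying \eqref{bad}. The Kodaira dimension \eqref{LR} is not well defined in any dimension $2n\ge 6$.
\end{cor}

Zhang also asked whether a nonzero Gromov norm forces the Kodaira dimension to be maximal, for complex manifolds and for symplectic $4$-manifolds. He singled out the case $\kappa^s=0$ \cite[Section 3.1]{Z}. Neofytidis and Zhang \cite{NZ} gave a positive answer for K\"ahler threefolds. For \eqref{LR} in high dimensions, the answer is negative for every non-maximal value.

\begin{cor}\label{cornorm}
For every $n\ge 5$ there is a closed aspherical $2n$-manifold with nonzero Gromov norm on which \eqref{LR} takes each of the values $-\infty,0,1,\dots,n-1$, within a single deformation class of symplectic forms.
\end{cor}

Both corollaries are obtained by choosing the $a_i$ in Theorem \ref{main}, with $K^n>0$ and $K^n=0$ respectively.

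The definition already breaks down on a geometric manifold, in the deformation class of a K\"ahler form. Thus Zhang's result for product forms does not extend to their deformations.

\begin{theorem}\label{product}
A product of three closed surfaces of genus at least three carries a path of symplectic forms $\omega_s$, $s\ge 0$, deformation equivalent to a product form, such that $K\cdot[\omega_s]^2>0$ for all $s$, while $K^2\cdot[\omega_s]$ is a strictly increasing affine function of $s$ which is negative at $s=0$.
\end{theorem}

Along this path, \eqref{LR} is first $-\infty$, then undefined, and then $3$.

The closest earlier work is by Wu \cite{Wu}, who constructed aspherical symplectic $2n$-manifolds with $K\cdot[\omega]^{n-1}<0$ for $n\ge 5$. The canonical class of those examples is pulled back from a surface. Hence all the numbers with $i\ge 2$ vanish, and \eqref{LR} is defined for them. Without the requirement of minimality, the Chern numbers of symplectic $6$-manifolds were shown to be flexible by Halic \cite{Hal}.

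The proof of Theorem \ref{main} has three steps. First, for each $i$ we find an aspherical manifold on which $K^i\cdot[\omega]^{n-i}$ is negative. The main case is $K^2\cdot[\omega]$ in dimension six, where two holomorphic $2$-forms reduce nondegeneracy to one inequality on a curve. Second, we join such manifolds by symplectic sums along tori of very small volume. This preserves asphericity and allows the summands to have unrelated scales. Third, a convexity argument shows that the summands can be chosen so that the lengths of the necks control all the mixed numbers.

We do not settle Zhang's question on the Gromov norm in dimension four, and the canonical classes of our examples are not torsion. See Section \ref{questions}.

Throughout, manifolds are connected and oriented, and they are closed unless we say otherwise. We write $\Sigma_g$ for the surface of genus $g$, and $k_F=-\chi(F)$ for a surface $F$. Pullbacks to products are left implicit.

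\section{Symplectic forms on products of surfaces}

\subsection{Forms positive on the fibers}\label{curv}
Let $F$ be a surface, and let $\eta$ be a closed $2$-form on $F\times B$ which is positive on every fiber $F\times\{b\}$. The $\eta$-orthogonal complement $H$ of the fibers projects isomorphically to $TB$. The restriction of $\eta$ to $H$ therefore gives, at each point $(y,b)$, an element
$$R_\eta(y,b)\in\Lambda^2T_b^*B.$$
The form $\eta$ is symplectic if and only if $R_\eta$ is everywhere nondegenerate. Adding to $\eta$ a closed form $\beta$ from $B$ leaves $H$ unchanged and replaces $R_\eta$ by $R_\eta+\beta$. Thurston's construction \cite{Th} consists in taking for $\beta$ a large symplectic form.

When $B$ is a surface, we call $\eta$ {\it positive} if $R_\eta>0$, or equivalently $\eta^2>0$. We call it {\it flat} if $R_\eta=0$.

\subsection{Two constructions in dimension four}
It is a familiar fact that a K\"ahler form remains symplectic when the real part of a holomorphic $2$-form is added to it; see \cite{Dr}. If the holomorphic form is large, the K\"ahler condition is needed only near its zero set. We combine this with the gluing of potentials used by Demailly and P\u aun \cite{DP}.

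\begin{lemma}\label{hol}
Let $F$ and $B$ be Riemann surfaces of genus at least two, and let $\tau$ be a holomorphic $2$-form on $F\times B$ which vanishes transversally. Let $\omega_F$ be an area form on $F$ of total area $1$, and let $\xi$ be any $2$-form on $B$ whose integral $A$ satisfies
$$k_FA+k_B>0.$$
Then there are a smooth function $\varphi$ and a number $\lambda$ such that
$$\eta=\omega_F+\xi+dd^c\varphi+\lambda\re\tau$$
is positive on the fibers and is a positive form.
\end{lemma}

\begin{proof}
Put $\theta=\omega_F+\xi$. The zero set $C$ of $\tau$ is a smooth canonical curve. It is ample, hence connected, and $\int_C\theta=k_FA+k_B>0$. So there is a function $\varphi_0$ on $C$ with $\theta|_C+dd^c\varphi_0>0$. Extend $\varphi_0$ smoothly to $F\times B$.

Fix a Hermitian metric on the canonical bundle. At points of $C$, the form $dd^c|\tau|^2$ is semipositive with kernel $TC$. Hence, for $\varphi_1=\varphi_0+c_1|\tau|^2$ with $c_1$ large, the form $\theta+dd^c\varphi_1$ is K\"ahler on a closed tubular neighborhood $U$ of $C$.

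Outside $C$, the form $dd^c\log|\tau|^2$ agrees with a form which is smooth on all of $F\times B$. So, for $\varphi_2=\delta\log|\tau|^2+c_2$ with $\delta>0$ small, $\theta+dd^c\varphi_2$ is positive on the fibers away from $C$. Choose $c_2$ so that $\varphi_2>\varphi_1+1$ near $\partial U$.

Let $\varphi$ be the regularized maximum \cite[Lemma I.5.18]{Dem} of $\varphi_1$ and $\varphi_2$ on $U$, and let $\varphi=\varphi_2$ outside $U$. Then $\varphi=\varphi_1$ near $C$, so $\varphi$ is smooth. The regularized maximum preserves strict subharmonicity and commutes with adding a local potential of $\omega_F$. Therefore $\theta+dd^c\varphi$ is positive on all fibers. It is also K\"ahler near $C$.

The form $\re\tau$ vanishes on the fibers, and by type
$$\eta^2=(\theta+dd^c\varphi)^2+\lambda^2(\re\tau)^2.$$
The first term is positive near $C$. The form $(\re\tau)^2$ is non-negative, and it is positive away from $C$. So $\eta^2>0$ for large $\lambda$.
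\end{proof}

The second construction uses flat bundles with nonzero flux, as in the work of Kotschick and Morita \cite{KM}.

\begin{lemma}\label{flat}
Let $F$ be a surface of genus at least two. There are a surface $B$ of genus at least two and a flat form $\eta$ on $F\times B$ with $\int_F\eta=1$ and $\int_B\eta<0$.
\end{lemma}

\begin{proof}
Fix an area form $\omega_F$ of total area $1$. The flux homomorphism
$$\operatorname{Symp}_0(F,\omega_F)\to H^1(F;\R)$$
is onto, and its kernel $\operatorname{Ham}(F,\omega_F)$ is perfect \cite{Ban}. Choose $\phi,\psi\in\operatorname{Symp}_0$ whose fluxes $\alpha,\beta$ satisfy $\alpha\cdot\beta\ne 0$. The commutator $[\phi,\psi]$ is Hamiltonian, so there is a relation
$$[\phi,\psi]\,[\phi_1,\psi_1]\cdots[\phi_m,\psi_m]=1,\qquad \phi_j,\psi_j\in\operatorname{Ham},\quad m\ge 1.$$
It defines a flat $F$-bundle over $B=\Sigma_{m+1}$, on which $\omega_F$ induces a closed form $\eta$ with $\eta^2=0$. The bundle is smoothly trivial, because $\operatorname{Diff}_0(F)$ is contractible \cite{EE}.

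Let $\nu$ be the K\"unneth component of $[\eta]$ in $H^1(F)\otimes H^1(B)$. For loops $\gamma$ in $F$ and $x$ in $B$, the integral of $\eta$ over $\gamma\times x$ is, up to a fixed sign, the flux through $\gamma$ of the holonomy along $x$. Hence $\nu^2=\pm2\,\alpha\cdot\beta$ with a fixed sign. We choose the order of $\phi$ and $\psi$ at the start so that $\nu^2>0$. Then $0=[\eta]^2=2\int_B\eta+\nu^2$ gives $\int_B\eta<0$.
\end{proof}

\subsection{Products of three surfaces}
The two lemmas together give the first input for Theorem \ref{main}.

\begin{lemma}\label{typeI}
Some product $F_1\times F_2\times B$ of surfaces of genus at least two has a symplectic form $\omega$ with the product canonical class, which restricts to a product form on each $F_1\times F_2\times\{b\}$ and satisfies $K\cdot[\omega]^2<0$.
\end{lemma}

\begin{proof}
Take a flat form $\eta_2$ on $F_2\times B$ from Lemma \ref{flat}, and put $A_2=\int_B\eta_2<0$. Choose $A_1$ with
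$$0<k_{F_1}A_1+k_B<-k_{F_2}A_2.$$
By Bertini's theorem and Lemma \ref{hol}, there is a positive form $\eta_1$ on $F_1\times B$ with $\int_{F_1}\eta_1=1$ and $\int_B\eta_1=A_1$.

Let $\omega=\epsilon\eta_1+\eta_2$ with $\epsilon>0$. It restricts to a product form on $F_1\times F_2\times\{b\}$. On the orthogonal complement of this fiber it equals $\epsilon R_{\eta_1}+R_{\eta_2}>0$. So $\omega$ is symplectic. The tangent bundle splits symplectically into oriented plane bundles isomorphic to $TF_1$, $TF_2$ and $TB$, which identifies $K$.

By the K\"unneth formula,
$$K\cdot[\eta_1]\cdot[\eta_2]=k_{F_1}A_1+k_{F_2}A_2+k_B<0.$$
Since $\eta_2^2=0$, we have $K\cdot[\omega]^2=2\epsilon\,K\cdot[\eta_1]\cdot[\eta_2]+O(\epsilon^2)$. This is negative for small $\epsilon$.
\end{proof}

The second input is the following refinement of Theorem \ref{product}.

\begin{prop}\label{typeII}
Let $X=F\times F_1\times F_2$, where all three genera are at least three. There is a path $\omega_s$ as in Theorem \ref{product}. Moreover, there are non-separating simple closed curves $c_i\subset F_i$ such that, for $T=c_1\times c_2$, the restriction of $\omega_0$ to $F\times T$ is the sum of an area form on $F$ and an area form on $T$.
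\end{prop}

\begin{proof}
Give the three surfaces non-hyperelliptic complex structures. Let $S=F_1\times F_2$, with a product K\"ahler form $\omega_S$. The canonical bundle $K_S$ is very ample. We regard $X=F\times S$ as a bundle over $S$.

\smallskip
\noindent{\bf 1. The holomorphic forms.}
Choose a nonzero holomorphic $1$-form $\alpha_i$ on $F_i$ whose imaginary part has integer periods. That imaginary part is the differential of a surjection $F_i\to\R/\Z$. Let $c_i$ be a component of a regular level set. The restriction of $\alpha_i$ to $c_i$ is real and nowhere zero. So $c_i$ is non-separating, and $\re(\alpha_1\wedge\alpha_2)$ is an area form on $T$.

Let $V_i\ne 0$ be the space of holomorphic $1$-forms on $F_i$ with zero period on $c_i$. Let $\Delta_i\subset F_i$ be the finite set of their common zeros. Take a generic holomorphic $2$-form $\sigma$ on $S$ close to $\alpha_1\wedge\alpha_2$. Then $\re\sigma$ is an area form on $T$, and $\sigma$ vanishes transversally along a connected curve $Z$ disjoint from $T$. By adjunction,
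$$k_Z=2K_S^2.$$

We claim that the forms in $V_1\oplus V_2$, restricted to $Z$, have no common zero. A common zero must be one of the following:
\begin{itemize}
\item a point of $\Delta_1\times\Delta_2$;
\item a point of $\Delta_1\times F_2$ at which $Z$ is tangent to the $F_1$ direction;
\item a point of $F_1\times\Delta_2$ at which $Z$ is tangent to the $F_2$ direction.
\end{itemize}
A generic $Z$ misses the finite set $\Delta_1\times\Delta_2$. In the other two cases the point varies in a curve and, by very ampleness, imposes two independent linear conditions on $\sigma$. So these cases do not occur for generic $\sigma$ either.

By the claim and Bertini's theorem, there is a form
$$\tau=\sum_j\gamma_j\wedge\zeta_j,\qquad \gamma_j\in H^0(F,K_F),\quad \zeta_j\in V_1\oplus V_2,$$
whose restriction to $F\times Z$ vanishes transversally.

Each $\zeta_j$ has zero periods on $T$. Hence there are smooth complex functions $h_j$ on $S$, vanishing near $Z$, with $\zeta_j=dh_j$ near $T$. The closed form
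$$\tau'=\sum_j\gamma_j\wedge(\zeta_j-dh_j)$$
is cohomologous to $\tau$. It equals $\tau$ near $F\times Z$, vanishes near $F\times T$, and restricts to zero on the fibers.

\smallskip
\noindent{\bf 2. Positivity over $Z$.}
Choose $A$ with
\begin{equation}\label{range}
-2K_S^2<k_FA<-\tfrac12K_S^2,
\end{equation}
and let $\xi$ be the multiple of $\omega_S$ with $\int_Z\xi=A$. The first inequality says that $k_FA+k_Z>0$. So Lemma \ref{hol} gives a positive form
$$\eta=\omega_F+\xi+dd^c\varphi+\lambda\re\tau\qquad\hbox{on } F\times Z.$$

Let $r$ be the retraction onto $Z$ of a tubular neighborhood disjoint from $T$. Let $\rho\colon S\to[0,1]$ be supported in this neighborhood and equal to $1$ near $Z$. Put $\tilde\varphi(y,z)=\rho(z)\varphi(y,r(z))$, and define a closed form on $X$ by
$$u=\omega_F+\xi+dd^c\tilde\varphi+\lambda\re\tau'+c\,dd^c|\sigma|^2.$$
On each fiber, $u$ is a convex combination of $\omega_F$ and the restriction of $\eta$ to a fiber. So $u$ is positive on the fibers.

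The restriction of $u$ to $F\times Z$ is $\eta$. Hence, at points over $Z$, the $(1,1)$-part $R_u^{1,1}$ is positive on $TZ$. The last term of $u$ comes from $S$, and along $Z$ it is semipositive with kernel $TZ$. By compactness, we can fix $c$ so large that $R_u^{1,1}$ is positive definite at all points over a neighborhood $U$ of $Z$.

\smallskip
\noindent{\bf 3. The symplectic forms.}
Define
$$\omega_s=u+\mu\re\sigma+s\,\omega_S,\qquad s\ge 0.$$
Then $R_{\omega_s}=R_u+\mu\re\sigma+s\,\omega_S$, so
$$R_{\omega_s}^2=(R_u^{1,1}+s\,\omega_S)^2+2\,\vartheta\wedge\bar\vartheta,\qquad \vartheta=R_u^{2,0}+\tfrac{\mu}{2}\sigma.$$
Over $U$, the first term is positive and the second is non-negative. Over $S\setminus U$, the first term is bounded below independently of $s$ and $\mu$, while the second tends to infinity uniformly as $\mu\to\infty$. So for large $\mu$, all the forms $\omega_s$ are symplectic.

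The segment from $\omega_0$ to $\omega_F$ consists of forms positive on the fibers. It becomes a path of symplectic forms after adding $s\,\omega_S$ with $s$ large. Hence the $\omega_s$ are deformation equivalent to a product form, and $K=K_F+K_S$.

The restriction of $\omega_0$ to $F\times T$ is
$$\omega_F+(\xi+c\,dd^c|\sigma|^2+\mu\re\sigma)|_T.$$
The second summand is an area form on $T$ when $\mu$ is large.

\smallskip
\noindent{\bf 4. The numbers.}
Write $[\omega_s]=x_s+w$, where $x_s=[\omega_F+\xi+s\,\omega_S]$ has type $(1,1)$ and $w=[\lambda\re\tau+\mu\re\sigma]$ has type $(2,0)+(0,2)$. Then
$$K^2\cdot[\omega_s]=K^2\cdot x_s=K_S^2+2k_F\Big(A+s\int_Z\omega_S\Big).$$
This is strictly increasing in $s$, and it is negative at $s=0$ by the second inequality in \eqref{range}.

Finally, $K\cdot[\omega_s]^2=K\cdot x_s^2+K\cdot w^2$. The first term is a quadratic polynomial in $s$ with positive leading coefficient, and it does not depend on $\mu$. The second is $k_F\mu^2\int_S(\re\sigma)^2+O(\mu)$. So for large $\mu$ the sum is positive for all $s$.
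\end{proof}

\section{Sums of aspherical symplectic manifolds}

\subsection{The sum formula}
For a symplectic $2n$-manifold $(X,\omega)$, put
$$P_X(t)=([\omega]+tK)^n=\sum_{i=0}^np_i(X)\,t^i,\qquad p_i(X)=\binom ni K^i\cdot[\omega]^{n-i}.$$
Passing to a $d$-fold cover multiplies $P_X$ by $d$. Replacing $\omega$ by $\lambda\omega$ multiplies $p_i$ by $\lambda^{n-i}$. For a surface $F$ of area $a$,
\begin{equation}\label{prodformula}
P_{X\times F}(t)=(n+1)(a+k_Ft)\,P_X(t).
\end{equation}

Suppose that a symplectic manifold $D$ is embedded in $X_1$ and in $X_2$, in codimension two and with trivial normal bundles. For small $e>0$, both copies have neighborhoods symplectomorphic to the product of $D$ with a disc of area $e$. The symplectic sum $X$ \cite{Gom,MW} is obtained by deleting the two copies of $D$ and identifying the punctured discs by an area-preserving map which exchanges the ends. Then
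\begin{equation}\label{sum}
P_X(t)=P_{X_1}(t)+P_{X_2}(t)+n(2t-e)\,P_D(t).
\end{equation}
To see this, represent the canonical classes by curvature forms which are of product type on these neighborhoods. A region $D\times N$, with $N$ a surface, contributes $n(a+kt)P_D(t)$, where $a$ is the area of $N$ and $k$ is the integral of its canonical curvature form. Replacing the two discs by one cylinder lowers $a$ by $e$ and, by the Gauss--Bonnet theorem, raises $k$ by $2$.

We call the product of $D$ with this cylinder a {\it neck}. To {\it stretch} the neck by $\ell\ge0$ is to add to $\omega$ a non-negative, compactly supported $2$-form on the cylinder of integral $\ell$. This is a deformation of symplectic forms, and it adds $n\ell P_D(t)$ to $P_X(t)$.

\subsection{Blocks}
Call a compact manifold with boundary {\it good} if it is aspherical and each boundary component is $\pi_1$-injective. We use the standard fact that a graph of aspherical spaces with $\pi_1$-injective edge maps is aspherical. In particular, a closed manifold glued from good pieces along their boundary components is aspherical. The {\it exterior} of a submanifold is the complement of an open tubular neighborhood.

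\begin{lemma}\label{good}
Let $F$ and $G$ be compact surfaces of positive genus, where $G$ may have boundary. Let $c\subset F$ and $\delta\subset G$ be non-separating simple closed curves. Then the exterior $W$ of $c\times\delta$ in $F\times G$ is good.
\end{lemma}

\begin{proof}
Let $N_c$, $N_\delta$ be annular neighborhoods of the curves, and let $F'$, $G'$ be the closures of their complements. Then $W$ is the union of $F'\times G$ and $N_c\times G'$ along $\partial N_c\times G'$. Both pieces are aspherical, and each component of $\partial N_c\times G'$ is aspherical and $\pi_1$-injective in both. So $W$ is aspherical.

The components of $F\times\partial G$ are already $\pi_1$-injective in $F\times G$. The remaining boundary component is a $3$-torus, and the kernel of $\pi_1(T^3)\to\pi_1(F\times G)$ is generated by the meridian of $c\times\delta$. It suffices to show that the meridian has infinite order in $\pi_1(W)$.

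Map $F$ to $S^1$ by collapsing $F'$ to a point and projecting $N_c$ to its interval factor. Map $G$ to $S^1$ in the same way. The product map sends $W$ into $S^1\vee S^1\subset S^1\times S^1$, and it sends the meridian to the commutator of the two generators. This commutator has infinite order.
\end{proof}

\begin{definition}
A {\it block} is a symplectic $2n$-manifold $X$ with a symplectic submanifold $D$ of codimension two and with trivial normal bundle, such that:
\begin{enumerate}
\item $D$ is symplectomorphic to a product $F_1\times\cdots\times F_{n-1}$ of surfaces of positive genus, with a product form;
\item for every $d\ge1$, some connected $d$-fold cover $X^{(d)}$ contains a diffeomorphic lift of $D$ whose exterior is good.
\end{enumerate}
\end{definition}

Rescaling a block gives a block. So does taking its product with a surface of positive genus.

If $X$ is a bundle over a surface of positive genus and a fiber $D$ satisfies (1), then $(X,D)$ is a block: use covers of the base. This applies to products of surfaces of positive genus with product forms, and to the manifold of Lemma \ref{typeI}.

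The manifold $(X,\omega_0)$ of Proposition \ref{typeII} is a block with $D=F\times T$. Indeed, $c_1$ lifts to a non-separating curve in the cyclic covers of $F_1$ defined by intersection with $c_1$, and Lemma \ref{good} applies.

\begin{prop}\label{negative}
Let $n\ge 3$. For each $1\le i\le n-1$ there is a $2n$-dimensional block with $p_i<0$ and $p_n>0$. If $n\ge5$, there is also one with $p_n<0$.
\end{prop}

\begin{proof}
For $n=3$, the first statement is given by Lemma \ref{typeI} and Proposition \ref{typeII}. We pass from $n$ to $n+1$ by multiplying with a genus two surface of area $a$. By \eqref{prodformula}, the new coefficient of $t^i$ is $(n+1)(ap_i+2p_{i-1})$. It is negative for large $a$ if $p_i<0$, and for small $a$ if $p_{i-1}<0$. The top coefficient stays positive. The first statement follows by induction.

For the second, we use a theorem of Catanese and Rollenske \cite{CR}: there is a Kodaira fibration, that is, a non-isotrivial holomorphic submersion $E\to B$ from a compact complex surface to a curve with connected fiber $F$, such that $K_E^2=\frac83\chi(E)$. Both $F$ and $B$ have genus at least two, and $\chi(E)=k_Fk_B$. So the relative canonical class $v$ satisfies
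$$v^2=K_E^2-2k_Fk_B=\tfrac23k_Fk_B.$$
Reverse the orientation of $B$ and keep that of $F$. Then $v^2=-\frac23k_Fk_B$.

Let $X$ be the fiber product of $n-1$ copies of $E$ over $B$. Take a closed form on $E$ positive on the fibers, sum its $n-1$ pullbacks, and add a large area form from $B$ with the new orientation. The result is symplectic, and with a fiber as $D$ it is a block. Its canonical class is $v_1+\cdots+v_{n-1}+K_B$, where the $v_j$ are the pullbacks of $v$ and $K_B$ has degree $k_B$. A monomial of degree $n$ which omits some $v_j$ vanishes for dimension reasons. Therefore
$$K^n=n!\,k_F^{n-2}\Big(k_Fk_B+\frac{n-1}{2}\,v^2\Big)=n!\,k_F^{n-1}k_B\Big(1-\frac{n-1}{3}\Big),$$
which is negative for $n\ge5$.
\end{proof}

\subsection{Joining blocks}
The submanifolds $D$ of two blocks usually differ in topology and in volume, so we cannot sum along them. We first exchange each $D$ for a small torus, one factor at a time. Each exchange uses Gompf's perturbation \cite{Gom}, which makes a homologically nontrivial Lagrangian torus symplectic.

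\begin{prop}\label{join}
Let $X_1,\dots,X_N$ be blocks of dimension $2n$, where $X_1=\Sigma_3^n$ has a product form and $D=\Sigma_3^{n-1}\times\{pt\}$. There are polynomials $R,Q_0,\dots,Q_{n-1}$, where $\deg Q_i=i$, $Q_0>0$, and the coefficient of $t^n$ in $R$ is a non-negative integer multiple of $2^nn!$, with the following property. For all positive integers $d_1,\dots,d_N$ there is an aspherical symplectic $2n$-manifold $X$ such that:
\begin{enumerate}
\item $P_X=R+\sum_jd_jP_{X_j}$;
\item for all $\ell_0,\dots,\ell_{n-1}\ge0$, the symplectic form can be deformed so that $P_X$ changes to $P_X+\sum_i\ell_iQ_i$;
\item $X$ has a degree one map to $\Sigma_2^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix one of the blocks, with $D=F_1\times\cdots\times F_{n-1}$. Let $T_\epsilon$ denote a $2$-torus of area $\epsilon$, and put
$$D_i=T_\epsilon^{\,i}\times F_{i+1}\times\cdots\times F_{n-1},\qquad 0\le i\le n-1.$$
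Choose a non-separating simple closed curve $c_i\subset F_i$ and a closed $1$-form $\alpha_i$ on $F_i$ whose restriction to $c_i$ is nowhere zero and has integral $1$. On $T^2=\R^2/\Z^2$, with coordinates $(x,y)$, let $\delta=\{x=0\}$ and pick a point $q\notin\delta$.

For $1\le i\le n-1$, let
$$L_i=D_{i-1}\times T^2,\qquad \omega_{L_i}=\omega_{D_{i-1}}+dx\wedge dy+\epsilon\,\alpha_i\wedge dy.$$
Only the form on the factor $F_i\times T^2$ has been perturbed, so $L_i$ is symplectic for small $\epsilon$. We fix one $\epsilon>0$ which works for all $i$ and all $N$ blocks.

The manifold $L_i$ contains two disjoint symplectic submanifolds with trivial normal bundles. One is $D_{i-1}\times\{q\}$. The other is the product of $c_i\times\delta$ with the remaining factors of $D_{i-1}$, and it is symplectomorphic to $D_i$. The exterior of their union is good, by Lemma \ref{good} with $G$ the exterior of $q$ in $T^2$.

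For each $j$, form the chain of symplectic sums
$$X_j^{(d_j)}\ \#_{D_0}\ L_1\ \#_{D_1}\ \cdots\ \#_{D_{n-2}}\ L_{n-1},$$
where the $D_i$ and $L_i$ are those of the block $X_j$. Every chain contains an unused copy of the same torus $D_{n-1}=T_\epsilon^{n-1}$. Sum the $N$ chains along these tori with $N$ distinct fibers of $T_\epsilon^{n-1}\times T^2$. The result is $X$. It is glued from good pieces, so it is aspherical.

A product neighborhood of $D$ in $X_j$ lifts to $X_j^{(d_j)}$. So all the sums can be made with one value of $e$, independent of the $d_j$. Then \eqref{sum} gives (1), with $R$ independent of the $d_j$.

The manifolds $L_i$ and $T_\epsilon^{n-1}\times T^2$ have $K^n=0$. A sum along $D_i$ contributes $2nK_{D_i}^{n-1}$ to the coefficient of $t^n$, and $K_{D_i}^{n-1}$ is $(n-1)!$ times a product of $n-1$ non-negative even integers. This proves the assertion about $R$.

In the chain of $X_1$, the manifold $D_{n-1-i}$ has exactly $i$ factors of genus three, and its other factors are tori. So $Q_i=nP_{D_{n-1-i}}$ has degree $i$, and $Q_0>0$. Stretching the $n$ corresponding necks gives (2).

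For (3), write $X_1^{(d_1)}=F_1\times\cdots\times F_n$ with $D=F_1\times\cdots\times F_{n-1}\times\{pt\}$. Choose degree one maps $f_i\colon F_i\to\Sigma_2$ which send $c_i$ (for $i<n$) and $pt$ (for $i=n$) to a base point $*$. We define maps to $\Sigma_2^n$ on all the summands:
\begin{itemize}
\item on $X_1^{(d_1)}$, use $(f_1,\dots,f_n)$;
\item on the piece $L_i$ of its chain, use $(*,\dots,*,f_i,\dots,f_{n-1},*)$;
\item on all other summands, use the constant map $(*,\dots,*)$.
\end{itemize}
These maps agree on the submanifolds along which we sum. So they define a map on the union of the summands identified along these submanifolds. The manifold $X$ maps onto this union by collapsing the circles in the middle of each neck, and its fundamental class goes to the sum of the fundamental classes. Only $X_1^{(d_1)}$ contributes to the degree, which is therefore one.
\end{proof}

\section{Kodaira dimension and Gromov norm}

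\subsection{Proof of Theorem \ref{main}}
We treat the two cases together.
\begin{itemize}
\item[(a)] $n\ge3$, and we want $K^n>0$. Put $m=n-1$ and allow only blocks with $p_n>0$.
\item[(b)] $n\ge5$, and we want $K^n=b$ for a given $b\in2^nn!\,\Z$. Put $m=n$ and allow all blocks.
\end{itemize}

\begin{lemma}\label{cone}
The vectors $(p_1,\dots,p_m)$ of the allowed blocks generate $\R^m$ as a convex cone.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero vector $(z_1,\dots,z_m)$ such that $\sum_iz_ip_i\ge0$ for every allowed block.

Give $\Sigma_2^n$ a product form with $n-i$ factors of area $\lambda$ and $i$ factors of area $1/\lambda$. Its polynomial, divided by $\lambda^{n-i}$, tends to $2^in!\,t^i$ as $\lambda\to\infty$. Hence $z_i\ge0$ for every $i$.

Let $i$ be the smallest index with $z_i>0$. By Proposition \ref{negative}, there is an allowed block with $p_i<0$. Rescaling its form by $\lambda$ gives
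$$0\le\sum_{j=i}^m z_jp_j\lambda^{n-j}.$$
The term with $j=i$ is negative and dominates as $\lambda\to\infty$. This is a contradiction.
\end{proof}

Choose finitely many allowed blocks $X_1,\dots,X_N$ whose vectors generate $\R^m$ as a convex cone. We include $X_1=\Sigma_3^n$ and $X_2=\Sigma_2^n$ with product forms, so that $p_n(X_2)=2^nn!$. The negative of the sum of the $N$ vectors lies in the cone. Hence every element of $\R^m$ is a combination of them with strictly positive coefficients.

Let $R$ and $Q_i$ be given by Proposition \ref{join}, and let $r_n$ be the coefficient of $t^n$ in $R$. For a polynomial $P$, let $\overline P\in\R^{n-1}$ be the vector of coefficients of $t,\dots,t^{n-1}$. Since $\deg Q_i=i$, the vectors $\overline Q_1,\dots,\overline Q_{n-1}$ form a basis. So
$$\mathcal C=\Big\{-\sum_{i=1}^{n-1}\ell_i\overline Q_i\ :\ \ell_1,\dots,\ell_{n-1}>0\Big\}$$
is a nonempty open cone.

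Choose $x_1,\dots,x_N>0$ with $\sum_jx_j\overline P_{X_j}\in\mathcal C$. In case (b), require also that $\sum_jx_jp_n(X_j)=0$. The first condition is open, and the second is a linear equation with integer coefficients. So we may take the $x_j$ to be rational, and then integral.

Put $d_j=Mx_j$ for a large integer $M$. In case (b), add the integer $(b-r_n)/(2^nn!)$ to $d_2$. Let $X$ be the aspherical manifold given by Proposition \ref{join}. In case (a) it has $K^n>0$, and in case (b) it has $K^n=b$.

The Gromov norm does not increase under maps of degree one, and it is supermultiplicative under products \cite{Gro}. Hence
$$\|X\|\ge\|\Sigma_2^n\|\ge4^n.$$

The vector $\overline P_X$ differs from $M\sum_jx_j\overline P_{X_j}$ by a vector independent of $M$. So $\overline P_X\in\mathcal C$ for large $M$, and we fix such an $M$. Then the open set
$$\mathcal U=\Big\{\overline P_X+\sum_{i=1}^{n-1}\ell_i\overline Q_i\ :\ \ell_1,\dots,\ell_{n-1}>0\Big\}$$
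contains the origin. By Proposition \ref{join}(2), every point of $\mathcal U$ is realized by a deformation of the symplectic form.

Now let $a_1,\dots,a_{n-1}$ be given. For large $\lambda$, the vector with entries $\binom ni a_i\lambda^{i-n}$ lies in $\mathcal U$. Realize it, and multiply the form by $\lambda$. The resulting form has $K^i\cdot[\omega]^{n-i}=a_i$ for $0<i<n$. Finally, $Q_0$ is a positive constant. So increasing $\ell_0$ raises $[\omega]^n$ to any larger value and leaves the other numbers unchanged. This completes the proof. \qed

\subsection{Remarks and questions}\label{questions}

\begin{remark}
Zhang asked whether the symplectic Kodaira dimension of $4$-manifolds is monotone under pseudo-holomorphic maps of non-zero degree \cite[Section 3.2]{Z}. The analogous statement for \eqref{LR} fails in dimension six. In Theorem \ref{product}, let $s_0$ be the zero of $K^2\cdot[\omega_s]$, and let $J$ be tamed by $\omega_{s_0}$. For small $\epsilon>0$, both $\omega_{s_0-\epsilon}$ and $\omega_{s_0+\epsilon}$ tame $J$. The identity is then a pseudo-holomorphic map of degree one from a manifold with $\kappa^s=-\infty$ to a manifold with $\kappa^s=3$.
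\end{remark}

In dimension six, a nonzero Gromov norm does not force $K^3\ne0$, as the following elementary example shows.

\begin{example}
For $j=1,2$, let $\theta_j\colon Y_j\to\R/\Z$ be a fibration of a closed hyperbolic $3$-manifold, with fiber $F_j$. Let $\eta_j$ be a closed $2$-form on $Y_j$ which is positive on the fibers and gives them area $1$. Then
$$\omega=\eta_1+\eta_2+d\theta_1\wedge d\theta_2$$
is symplectic on $Y_1\times Y_2$, and $K$ is the sum of the two fiberwise canonical classes. So
$$K\cdot[\omega]^2=2(k_{F_1}+k_{F_2}),\qquad K^2\cdot[\omega]=2k_{F_1}k_{F_2},\qquad K^3=0.$$
This manifold has geometry $\mathbb H^3\times\mathbb H^3$, nonzero Gromov norm, and $\kappa^s=2$.
\end{example}

The restriction $n\ge5$ in Corollary \ref{cornorm} comes only from the last part of Proposition \ref{negative}. A block with $K^n<0$ in dimension six or eight would extend the corollary to that dimension.

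The manifolds of Theorem \ref{main} contain symplectic surfaces of genus three with trivial normal bundle, so $K$ is not torsion. In contrast with dimension four, the vanishing of all the numbers $K^i\cdot[\omega]^{n-i}$ with $i>0$ is therefore strictly weaker than the Calabi--Yau condition. This leaves the following form of Zhang's question, which our methods do not answer.

\begin{question}
Does every closed symplectic manifold with torsion canonical class have vanishing Gromov norm?
\end{question}

\end{document}
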